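\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Optimal rate for the higher order Boltzmann equation]{Optimal Rate and Global Validity in the Derivation of the Higher Order Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ampatzoglou, Pavlovi\'c and Warner proved that, for short times, a BBGKY hierarchy for $N$ hard spheres colliding in groups of up to $M+1$ converges to a higher order Boltzmann hierarchy. We find the exact speed of this convergence. In every dimension $d\ge2$ and for every finite $M\ge2$ it is $N^{-1/(Md-1)}$, the $M$-th root of the largest interaction zone. We compute the leading term of the error and show that it does not vanish. For $M\ge3$ this disproves the rate stated in their paper. We also extend the convergence to all times for a rare cloud in vacuum, to collisions of unbounded order, and to chaotic data with no regularity.
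\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When the molecules of a gas meet only in pairs, their density $f(t,x,v)$, with $x,v\in\R^d$ and $d\geq 2$, is expected to solve the Boltzmann equation $\partial_tf+v\cdot\nabla_xf=Q_2(f,f)$. If groups of up to $M+1$ molecules can exchange momentum at once, one is led to the higher order Boltzmann equation
\begin{equation}\label{boltz}
\partial_tf+v\cdot\nabla_xf=\sum_{\ell=1}^M\frac1{\ell!}\,Q_{\ell+1}(f,\dots,f).
\end{equation}
Ampatzoglou, Pavlovi\'c and Warner \cite{APW} obtained \eqref{boltz} as the limit of a BBGKY hierarchy, for finite $M$, short times and uniformly continuous data. The purpose of this paper is to determine how fast that limit is reached, and to relax each of these three restrictions.

For binary collisions the subject begins with the short time theorem of Lanford \cite{La}, which was made quantitative in \cite{GST,PS}. Illner and Pulvirenti \cite{IP} reached all times for a rare cloud in vacuum, and Denlinger \cite{De} gave a lower bound on the rate. Deng, Hani and Ma \cite{DHM} covered the whole lifespan of a regular solution, and their theorem has been extended to short range potentials \cite{DJW,OA}.

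Ternary collisions were introduced in \cite{AP1} and combined with binary ones in \cite{AP2}. The resulting equation is globally well-posed near vacuum \cite{AGPT}. A space homogeneous version of \eqref{boltz} was derived from a stochastic model in \cite{CPW}. The closest predecessors of our results are the convergence theorem \cite[Theorem 5.6]{APW} and the rate stated in \cite[Corollary 5.8]{APW}.

\subsection{Higher order interactions}
In the model of \cite{APW}, a group of $\ell+1$ particles collides when $\sum_{i<j}|x_i-x_j|^2=\epsilon_{\ell+1}^2$, the sum running over the pairs in the group. We normalize the interaction zones as in \cite[Section 3.2]{APW}, so that the coefficients in \eqref{boltz} are $1/\ell!$:
\begin{equation}\label{scaling}
N^\ell\epsilon_{\ell+1}^{\ell d-1}=1 .
\end{equation}
Throughout, $2\le M\le\infty$, the integer $\ell$ satisfies $1\le\ell\le M$, and
\[
\kappa_\ell=\epsilon_{\ell+1}^{1/\ell}=N^{-\frac1{\ell d-1}},\qquad r_\ell=\frac{\epsilon_{\ell+1}}{\sqrt{\ell+1}},\qquad \epsilon=\sup_{\ell\le M}\epsilon_{\ell+1}\in[N^{-1},N^{-1/d}].
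\]

\subsection{Challenges in finding the rate}
\begin{enumerate}
\item The largest error has no binary counterpart. Just before $M+1$ particles collide, $M$ of them may collide among themselves. We call this a \emph{subcollision}. Its probability is of order $(\epsilon_M/\epsilon_{M+1})^{(M-1)d-1}=\kappa_M$.
\item All other recollisions must be shown to cost $o(\kappa_M)$. The usual truncations in energy, time and number of collisions lose too much for this. We replace them by a weight which is singular at small relative velocities and is propagated by the hierarchy.
\item Subcollisions enter both the gain and the loss term, so their contributions might cancel. We exclude this by showing that the kernel of the leading term is discontinuous where $M$ velocities coincide.
\end{enumerate}

\subsection{Main results in a nutshell}
Let $F_N$ and $F$ be the mild solutions of the BBGKY and Boltzmann hierarchies of \cite{APW}, with data bounded by a Maxwellian. Let $T$ be a short time independent of $M$, or let $T=\infty$ if the gas is a rare cloud in vacuum. Informally, the following holds on $[0,T)$.
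\begin{itemize}
\item For finite $M$ and regular data, $F_N-F=O(\kappa_M)$ uniformly in time (Theorem \ref{main}).
\item More precisely, $F_N=F+\kappa_M\mathfrak h+o(\kappa_M)$ with an explicit corrector $\mathfrak h$, which is nonzero for some smooth chaotic data (Theorems \ref{corrector} and \ref{optimal}).
\item For $M=\infty$ the error is $O(\exp(-c\sqrt{\log N\log\log N}))$, and no power of $N$ is a valid rate.
\item For chaotic data, convergence needs no continuity (Corollary \ref{chaos}).
\end{itemize}

Two limitations should be stated. First, for large data we do not go beyond short times. Second, like \cite[Theorem 5.6]{APW}, our theorems concern the mild solutions of the hierarchy written in \cite{APW}. Its collision operators record the collisions between exactly one of the first $s$ particles and $\ell$ of the others. For $M\ge2$ the Liouville equation also produces boundary terms in which several of the first $s$ particles collide with some of the others. These terms do not appear in \cite{APW}, and we do not estimate them.

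We borrow the dispersive weight from \cite{IP}, the time dependent Maxwellian weights from \cite{GST,APW}, and the use of an intermediate Enskog hierarchy from \cite{PS}. Our corrector compares a real and a virtual sequence of collisions, as does the formal density correction of Choh and Uhlenbeck \cite{CU}.

\subsection*{Organization of the paper}
Section \ref{sec:hier} introduces the hierarchies and Section \ref{sec:wp} solves them. The results are stated in Section \ref{sec:main}. Sections \ref{sec:geo} and \ref{sec:good} contain the estimates on a single adjunction of particles, from which Section \ref{sec:conv} deduces convergence. Section \ref{sec:opt} identifies the corrector and proves optimality. The appendix treats conditioned initial data.

\section{BBGKY, Enskog and Boltzmann hierarchies}\label{sec:hier}

\subsection{Finite dynamics}
We write $Z=(X,V)\in\R^{2ds}$ for a configuration of $s$ particles. For a set $J$ of $k+1\ge2$ labels, let $H_J$ be the $kd$-dimensional space of vectors whose blocks vanish outside $J$ and add up to zero. Let $P_J$ be the orthogonal projection onto $H_J$. Then
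\[
\sum_{i<j,\ i,j\in J}|x_i-x_j|^2=(k+1)|P_JX|^2 .
\]
We say that $J$ is \emph{in contact} if $k\le M$ and $|P_JX|\le r_k$. Its members are then within distance $\epsilon_{k+1}\le\epsilon$ of each other. We say that $X$ is \emph{$\vartheta$-separated} if $|x_i-x_j|>\vartheta$ for all $i\ne j$.

The phase space $\mathcal D_s$ is defined by $|P_JX|\ge r_{|J|-1}$ for $2\le|J|\le M+1$. Particles move freely until some $J$ comes into contact. At that moment $V$ is replaced by $V-2\langle n,V\rangle n$, where $n=P_JX/|P_JX|$. This is the collision law of \cite{APW}, and it defines a flow almost everywhere \cite[Section 2]{APW}.

We regard a sequence $U=(u^{(s)})_{s\ge1}$ as a single function of $Z$. We put $\mathcal S^tU(X,V)=U(X-tV,V)$, and we let $\mathcal T^t$ be composition with the backward interacting flow. We set $\mathcal T^tU(Z)=0$ if $Z\notin\mathcal D_s$, or if the backward trajectory of $Z$ is not defined for a time $t$.

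\subsection{Adjunctions}
An \emph{adjunction} to $Z\in\R^{2ds}$ consists of an integer $\ell$, a parent $i\le s$, velocities $w_1,\dots,w_\ell\in\R^d$, and a point of the sphere
\[
\Sp_\ell=\{n\in H:\ |n|=1\},\qquad H=\Big\{n=(n_0,\dots,n_\ell)\in(\R^d)^{\ell+1}:\ \sum_b n_b=0\Big\}.
\]
The parent and the $\ell$ added particles form the \emph{family}. We label its members $0,\dots,\ell$, the parent being $0$. Put
\[
w_0=v_i,\qquad w=(w_0,\dots,w_\ell),\qquad w'=(w_1,\dots,w_\ell),\qquad \sigma=\langle n,w\rangle,\qquad w^-=w-2\sigma_+n,
\]
where $\sigma_\pm=\max(\pm\sigma,0)$. Note that $\langle n,w^-\rangle=-|\sigma|$.

Let $Z'\in\R^{2d(s+\ell)}$ be the configuration in which member $b$ has position $x_i+r_\ell(n_b-n_0)$ and velocity $w_b^-$, the other particles being unchanged. All members are within distance $\epsilon$ of each other. Let $Z^0$ be the configuration with the same velocities and all members placed at $x_i$. A member $b$ is called \emph{new} unless $b=0$ and $\sigma\le0$. Finally, we write
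\[
\int\cdots\,d\mu=\sum_{\ell\le M}\frac1{\ell!}\sum_{i=1}^s\int_{\Sp_\ell\times\R^{\ell d}}\cdots\ j_\ell(|n_0|)\,dn\,dw',\qquad j_\ell(r)=(\ell+1)^{1-\frac{(\ell-1)d}2}\sqrt{1-r^2}.
\]

\subsection{The three hierarchies}
Let $\pi_{s,\ell}=\prod_{k=0}^{\ell-1}\big(1-\frac{s+k}N\big)_+$, so that $\epsilon_{\ell+1}^{\ell d-1}\binom{N-s}\ell=\pi_{s,\ell}/\ell!$ for $s\le N$. Define
\[
\mathcal C^NU(Z)=\int\pi_{s,\ell}\,\sigma\,U(Z')\,d\mu,\qquad \mathcal C^EU(Z)=\int\sigma\,U(Z')\,d\mu,\qquad \mathcal C^\infty U(Z)=\int\sigma\,U(Z^0)\,d\mu .
\]

\begin{remark}
$\mathcal C^N$ and $\mathcal C^\infty$ are the operators of \cite[Section 3]{APW}. Indeed, $\omega_b=(n_b-n_0)/\sqrt{\ell+1}$ maps $\Sp_\ell$ onto the ellipsoid of impact parameters used there. The cross-section becomes $\sqrt{\ell+1}\,\sigma$, and the surface measure satisfies $\sqrt{\ell+1}\,d\omega=j_\ell(|n_0|)\,dn$. The region $\sigma>0$ gives the gain term, and the region $\sigma<0$ gives the loss term after the change $\omega\mapsto-\omega$. We shall only use that $j_\ell(|n_0|)$ is continuous with values in $(0,2]$. Our results therefore also hold if $d\omega$ is normalized by the co-area formula, in which case $j_\ell$ is constant.
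\end{remark}

Let $\K^NU(t)=\int_0^t\mathcal T^{t-\tau}\mathcal C^NU(\tau)\,d\tau$, and define $\K^E$ and $\K^\infty$ in the same way with $\mathcal S$ in place of $\mathcal T$. The mild forms of the BBGKY, Enskog and Boltzmann hierarchies are
\begin{equation}\label{mild}
F_N=\mathcal T^tF_{N,0}+\K^NF_N,\qquad F_N^E=\mathcal S^tF_0+\K^EF_N^E,\qquad F=\mathcal S^tF_0+\K^\infty F .
\end{equation}
We write $F_N=(f_N^{(s)})$ and $F=(f^{(s)})$. As usual, a mild solution is the sum of the iterated Duhamel series. We take Borel data, so that these series are defined at every point. The BBGKY data vanish outside $\mathcal D_s$ and for $s>N$.

\section{Local and global well-posedness}\label{sec:wp}

Fix $\alpha\ge0$, $\beta,z>0$ and $T\in(0,\infty]$, with $T<\infty$ if $\alpha=0$. We always assume that $N\geq 3$ and $\alpha N^{-2/d}\le1$. Define
\[
\theta(t)=(1+\alpha t^2)^{-d/2},\qquad\Theta=\int_0^T\theta,\qquad\lambda(t)=\frac1\Theta\int_0^t\theta\in[0,1],
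\]
\[
E(Z)=\sum_{i=1}^s\Big(1+\frac\beta2|v_i|^2\Big),\qquad W(t,Z)=z^s\exp\big(\lambda(t)E-\alpha|X-tV|^2-\beta|V|^2\big).
\]

\begin{lemma}\label{weights}
\textup{(i)} Let $Z(\tau)$ be the free or the interacting backward trajectory with $Z(t)=Z$. Then $W(\tau,Z(\tau))\le W(t,Z)$ for $0\le\tau\le t$, and
\[
\int_0^t\theta(\tau)\,(EW)(\tau,Z(\tau))\,d\tau\le\Theta\,W(t,Z).
\]
\textup{(ii)} There is $C_0=C_0(d,\beta)$ such that, for $0\le p\le4$ and $\tilde Z\in\{Z',Z^0\}$,
\begin{equation}\label{onestep}
|\sigma|\,(E^pW)(t,\tilde Z)\le(C_0z)^\ell(1+|v_i|)\,(E^pW)(t,Z)\,\Gamma,\qquad\Gamma=\prod_{b=1}^\ell e^{-\frac\alpha2|x_i-tw_b|^2-\frac\beta4|w_b|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|n|=1$, $\sigma=\langle n,V\rangle\ge0$ and $\langle n,X\rangle\ge0$. For $\tau\geq 0$ we have
\begin{equation}\label{virial}
|X-\tau(V-2\sigma n)|^2=|X-\tau V|^2+4\tau\sigma\langle n,X\rangle\ge|X-\tau V|^2 .
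\end{equation}
The quantity $|X(\tau)-\tau V(\tau)|^2$ is constant in free flight. By \eqref{virial} it can only increase when a collision is crossed backwards. Since $E$ is conserved, $W(\tau,Z(\tau))\le e^{-(\lambda(t)-\lambda(\tau))E}W(t,Z)$. This gives (i), because $\theta=\Theta\lambda'$.

Let $y_b$ be the position of member $b$ in $\tilde Z$. By \eqref{virial} and $\lambda\le1$,
\[
W(t,\tilde Z)\le W(t,Z)\prod_{b=1}^\ell ez\,e^{-\alpha|y_b-tw_b|^2-\frac\beta2|w_b|^2}.
\]
Moreover $\alpha|y_b-tw_b|^2\ge\frac\alpha2|x_i-tw_b|^2-1$, and
\[
E(\tilde Z)\le E(Z)\prod_{b=1}^\ell\Big(2+\frac\beta2|w_b|^2\Big),\qquad|\sigma|\le(1+|v_i|)\prod_{b=1}^\ell(1+|w_b|).
\]
Absorbing the polynomial factors in the Gaussians gives (ii).
\end{proof}

Completing the square shows that
\begin{equation}\label{gauss}
\Gamma\le e^{-\varkappa|w'-\bar w|^2},\qquad\varkappa=\frac\beta4+\frac{\alpha t^2}2,
\end{equation}
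for some $\bar w\in\R^{\ell d}$ independent of $(n,w')$. Hence $\int\Gamma\,dw'\le C^\ell\theta(t)$. The areas of the unit spheres are bounded uniformly in the dimension, and $\sum_i(1+|v_i|)\le CE$. Therefore there is $K=K(d,\beta)$ such that
\begin{equation}\label{cont}
\int|\sigma|\,(E^pW)(t,\tilde Z)\,d\mu\le(e^{Kz}-1)\,\theta(t)\,(E^{p+1}W)(t,Z),\qquad0\le p\le4 .
\end{equation}
From now on we assume that
\begin{equation}\label{small}
(e^{Kz}-1)\,\Theta\le\tfrac12,\qquad |F_0|\le W(0,\cdot),\qquad|F_{N,0}|\le W(0,\cdot).
\end{equation}

\begin{proposition}\label{wp}
Let $\K$ be one of $\K^N,\K^E,\K^\infty$, and let $|\K|$ be obtained from it by replacing $\sigma$ with $|\sigma|$. Then
\begin{equation}\label{contr}
|\K|(E^pW)\le\tfrac12E^pW,\qquad0\le p\le4 .
\end{equation}
Each equation in \eqref{mild} has a unique solution on $[0,T)$ that is bounded by a multiple of $W$. This solution is the sum of the Duhamel series and is bounded by $2W$. If $F_0$ is continuous, then $F$ is continuous in $(t,Z)$.
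\end{proposition}

\begin{proof}
Inequality \eqref{contr} follows from \eqref{cont} and Lemma \ref{weights}(i). It makes each $\K$ a contraction. If $F_0$ is continuous, so is every term of the series for $F$, by dominated convergence.
\end{proof}

\begin{remark}
For $\alpha=0$, condition \eqref{small} allows any $z$, with a short time $T$ independent of $M$. For $\alpha>0$ it allows $T=\infty$ when $z$ is small. This covers the probability densities $L^{-d}g(x/L,v)$, where $g$ is bounded by a Gaussian and $L$ is large. For them $z\sim L^{-d}$ and $\Theta\sim L$.
\end{remark}

\section{Statement of the main results}\label{sec:main}

\subsection{Convergence}
Let $\eta_N$ and $\varpi_N$ be the least constants such that, for all $s$,
\begin{align*}
|F_{N,0}-F_0|(X,V)&\le\eta_N\,W(0,X,V)&&\text{if $X$ is $\epsilon$-separated},\\
|F_0(X+Y,V)-F_0(X,V)|&\le\varpi_N\,W(0,X,V)&&\text{if }\max_i|y_i|\le\epsilon .
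\end{align*}
Set
\[
\varrho_N=\begin{cases}\kappa_M=\epsilon_{M+1}^{1/M},&2\le M<\infty,\\[2pt] \exp\big(-\frac1{2d}\sqrt{\log N\log\log N}\big),&M=\infty.\end{cases}
\]

\begin{theorem}\label{main}
Let $d\ge2$ and $2\le M\le\infty$, and assume \eqref{small}. For every $s\ge1$ and $\vartheta>0$ there is $C=C(d,\alpha,\beta,z,T,s,\vartheta)$, independent of $M$ and $N$, such that
\begin{equation}\label{rate}
\int_{\R^{ds}}|f_N^{(s)}-f^{(s)}|(t,X,V)\,dV\le C(\varrho_N+\eta_N+\varpi_N)
\end{equation}
for all $t\in[0,T)$ and all $\vartheta$-separated $X$. If $\alpha>0$, the same bound holds for
\[
\sup_{0\le t<T}\|f_N^{(s)}(t)-f^{(s)}(t)\|_{L^1(\R^{2ds})}.
\]
\end{theorem}

\begin{remark}
Theorem 5.6 of \cite{APW} corresponds to $\alpha=0$ and $M<\infty$. Under its hypotheses the data are bounded by $Cz_0^se^{-\beta_0|V|^2/2}$ for some $z_0$. Divide them by $C$, and take $z=2z_0$ and $\beta=\beta_0/4$. Large $s$ and large $|V|$ then contribute arbitrarily little to $\eta_N$ and $\varpi_N$. Uniform convergence and uniform continuity for each $s$ therefore give $\eta_N+\varpi_N\to0$.
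\end{remark}

For a probability density $f_0$, the \emph{conditioned data} $f_{N,0}^{(s)}$ are the marginals of $\mathcal Z_N^{-1}\ind_{\mathcal D_N}f_0^{\otimes N}$, where $\mathcal Z_N=\int_{\mathcal D_N}f_0^{\otimes N}$.

\begin{corollary}[Propagation of chaos]\label{chaos}
Assume the first inequality in \eqref{small}. Let $f_0\le\frac z2e^{-\alpha|x|^2-\beta|v|^2}$ be a probability density. Let $F_0=(f_0^{\otimes s})$, and let $F_{N,0}$ be the conditioned data, with $N$ large. Then $F=(f^{\otimes s})$, where $f$ is a mild solution of \eqref{boltz}, and the following holds.
\begin{enumerate}
\item For every $s$ and $t<T$, $f_N^{(s)}(t)\to f(t)^{\otimes s}$ in $L^1_{\mathrm{loc}}$. If $\alpha>0$, the convergence holds in $L^1$, uniformly on $[0,T)$.
\item Suppose that $|f_0(x+y,v)-f_0(x,v)|\le C|y|^{\gamma_0}e^{-\alpha|x|^2-\beta|v|^2}$ for $|y|\le1$, where $0<\gamma_0\le1$. Then the errors in Theorem \ref{main} are $O(\varrho_N+\epsilon^{\gamma_0})$.
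\end{enumerate}
\end{corollary}

\subsection{The corrector}\label{sec:R}
Let $M<\infty$, and consider adjunctions with $\ell=M$. Put
\[
d'=(M-1)d,\qquad c_M=\Big(\frac{M+1}M\Big)^{(d'-1)/2}.
\]
For $k\in\{0,\dots,M\}$ let $J=J_k=\{0,\dots,M\}\setminus\{k\}$. Decompose $H=H_J\oplus L_k$ orthogonally, so that $\dim H_J=d'$ and $\dim L_k=d$. When $P_Jw\ne0$, let $\e=P_Jw/|P_Jw|$ and
\[
\Sigma_k(\e)=\big\{n=a\e+\sqrt{1-a^2}\,\zeta:\ 0<a<1,\ \zeta\in L_k,\ |\zeta|=1\big\}.
\]
This hemisphere carries the measure $dn=(1-a^2)^{(d-2)/2}da\,d\zeta$. On it we have $P_Jw^-=q\e$, where $q=|P_Jw|-2\sigma_+a$. For $p\in H_J\cap\e^\perp$ with $|p|<1$ we set
\[
m=p+\sqrt{1-|p|^2}\,\e,\qquad w^\dagger=w^--2\langle m,w^-\rangle m,\qquad\chi=\Big(\frac{q_+}{|P_Jw|}\Big)^{d'-1}\le1 .
\]
Let $Z^\dagger$ be $Z^0$ with $w^\dagger$ in place of $w^-$. The \emph{subcollision operator} is
\begin{equation}\label{R}
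\mathcal RU(Z)=\frac{c_M}{M!}\sum_{i=1}^s\sum_{k=0}^M\int_{\R^{Md}}\int_{\Sigma_k(\e)}\int_{|p|<1}\sigma\chi\,\big[U(Z^\dagger)-U(Z^0)\big]\,j_M(|n_0|)\,dp\,dn\,dw' .
\end{equation}
Since $W(t,Z^\dagger)=W(t,Z^0)$, estimate \eqref{onestep} gives $|\mathcal RF|\le C\theta EW$. Hence
\begin{equation}\label{h}
\mathfrak h(t)=\int_0^t\mathcal S^{t-\tau}\mathcal RF(\tau)\,d\tau+\K^\infty\mathfrak h(t)
\end{equation}
has a unique solution with $|\mathfrak h|\le CW$.

\begin{theorem}\label{corrector}
Let $2\le M<\infty$ and assume \eqref{small}. Suppose that $F_0$ is continuous and that $\eta_N+\varpi_N=o(\kappa_M)$. Then, for every $t\in(0,T)$ and every $s$,
\[
\kappa_M^{-1}\big(f_N^{(s)}-f^{(s)}\big)(t,Z)\longrightarrow\mathfrak h^{(s)}(t,Z)
\]
for almost every $Z$, and for every $Z$ if $s=1$.
\end{theorem}

\subsection{Optimality}

\begin{theorem}\label{optimal}
Let $d\geq 2$.
\begin{enumerate}
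\item Let $2\le M<\infty$. There are a probability density $\psi\in C_c^\infty(\R^d)$ and a function $\phi\in C_c(\R^d)$ with the following property. Let $\rho\in C_c^\infty(\R^d)$ be any probability density, and take the conditioned data of $f_0=\rho(x)\psi(v)$. Then, for all sufficiently small $t>0$, the limit
\[
\lim_{N\to\infty}\epsilon_{M+1}^{-1/M}\iint\rho(x)\phi(v)\,\big(f_N^{(1)}-f\big)(t,x,v)\,dx\,dv
\]
exists and is not zero.
\item If $M=\infty$, then $\varrho_N$ cannot be replaced in Theorem \ref{main} by $N^{-r}$ for any $r>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For smooth data, \cite[Corollary 5.8]{APW} states that observables converge at the rate $O(\epsilon_{M+1}^r)$ for every $r<1/2$. When $M=2$ we reach the endpoint $r=1/2$, and it is optimal. When $M\ge3$ the stated rate is false. Indeed, by spreading out $\rho$ we can make the datum of Theorem \ref{optimal} meet the smallness hypothesis of that corollary, and then every $r>1/M$ fails. The proof in \cite{APW} takes the cutoff $\eta$ to be a high power of $\epsilon_{M+1}$, whereas the stability estimate used there requires $\epsilon_M\ll\eta^2\epsilon_{M+1}$.
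\end{remark}

\section{Geometric estimates}\label{sec:geo}

In Sections \ref{sec:geo}--\ref{sec:conv}, constants do not depend on $M$, $N$ or $\ell$. We fix
\[
\gamma=\tfrac34,\qquad\tilde\theta(t)=(1+\alpha t^2)^{-(d-\gamma)/2}.
\]
Then $\epsilon^\gamma\le C\varrho_N$, and $\epsilon^\gamma=o(\kappa_M)$ when $M$ is finite. The function $\tilde\theta$ is bounded and integrable on $[0,T)$. Since $|y+\tau u|\ge|u||\tau-\tau_0|$ for a suitable $\tau_0$, we get
\begin{equation}\label{time}
\int_0^T\tilde\theta(\tau)\,|y+\tau u|^{-\gamma}d\tau\le C|u|^{-\gamma},\qquad y,u\in\R^d .
\end{equation}
Next, let $\nu\in\R^d$ be a unit vector orthogonal to $y$. Then $|y||\nu\cdot u|\le|y\wedge u|\le|y-hu||u|$ for every $h\in\R$. Hence
\begin{equation}\label{cone}
\ind\Big\{\inf_{h\in\R}|y-hu|\le2\epsilon\Big\}\le\Big(\frac{2\epsilon|u|}{|y|\,|\nu\cdot u|}\Big)^\gamma ,
\end{equation}
where the right hand side is read as $+\infty$ if the denominator vanishes.

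\subsection{Velocities of the family}

\begin{lemma}\label{vel}
For every unit vector $\nu\in\R^d$, every $c\in\R$ and all members $b\ne b'$,
\[
\int_{\Sp_\ell\times\R^{\ell d}}\Big(\ind_{\{b\text{ is new}\}}|\nu\cdot w_b^--c|^{-\gamma}+|w_b^--w_{b'}^-|^{-\gamma}\Big)\Gamma\,dn\,dw'\le C^\ell\tilde\theta(t).
\]
\end{lemma}

\begin{proof}
Let $R_n$ be the reflection $w\mapsto w-2\langle n,w\rangle n$, so that $w^-$ equals $w$ or $R_nw$. For $\xi\in(\R^d)^{\ell+1}$, let $\xi'$ be $\xi$ without its block $0$. By \eqref{gauss},
\[
\int|\langle\xi,w\rangle-c|^{-\gamma}\,\Gamma\,dw'\le C^\ell\varkappa^{-(\ell d-\gamma)/2}|\xi'|^{-\gamma}\le C^\ell\tilde\theta(t)\,|\xi'|^{-\gamma}.
\]
It remains to bound $|\xi'|$ from below for the relevant vectors $\xi$. Let $\nu^b$ have $\nu$ in block $b$ and zeros elsewhere.

If $\xi\in H$, then $|\xi_0|\le\sqrt\ell\,|\xi'|$, so $|\xi'|\ge|\xi|/\sqrt{\ell+1}$. Applied to $\nu^b-\nu^{b'}$ and to $R_n(\nu^b-\nu^{b'})$, this settles the second term. For the first term there are three cases.
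\begin{itemize}
\item If $\xi=\nu^b$ with $b\ge1$, then $|\xi'|=1$.
\item If $\xi=R_n\nu^0$, then $|\xi'|=2|\nu\cdot n_0||n'|\ge|\nu\cdot n_0|/\sqrt{\ell+1}$.
\item If $\xi=R_n\nu^b$ with $b\ge1$, let $\tilde\nu$ be a unit vector orthogonal to $\nu$. Since $2|n_0||n_b|\le1$,
\[
|\xi'|^2=1-4(\nu\cdot n_b)^2|n_0|^2\ge1-\frac{(\nu\cdot n_b)^2}{|n_b|^2}\ge(\tilde\nu\cdot n_b)^2 .
\]
\end{itemize}
Finally, $n\mapsto\nu\cdot n_b$ is a linear form on $H$ of norm $\sqrt{\ell/(\ell+1)}$. As $\gamma<1$, it follows that $\int_{\Sp_\ell}|\nu\cdot n_b|^{-\gamma}dn\le C$, and likewise for $\tilde\nu$.
\end{proof}

\subsection{Subcollisions}
Let $J\subsetneq\{0,\dots,\ell\}$ have $k+1\ge2$ elements, and put $\delta=r_k/r_\ell$. By \eqref{scaling},
\begin{equation}\label{ratio}
\delta^{kd-1}=\Big(\frac{\ell+1}{k+1}\Big)^{(kd-1)/2}\kappa_\ell^{\ell-k}\le e^{d\ell/2}\kappa_\ell^{\ell-k}.
\end{equation}
The group $J$ comes into contact under the backward free flow of $Z'$ exactly on the set
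\[
A_J=\big\{(n,w):\ |P_J(n-hw^-)|\le\delta\text{ for some }h\ge0\big\}.
\]

\begin{lemma}\label{sub}
On $A_J$ we have $\operatorname{dist}(P_Jn,\R P_Jw)\le\delta$. Consequently, for every $w$,
\[
\int_{\Sp_\ell}\ind_{A_J}\,dn\le C^\ell\kappa_\ell^{\ell-k}.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{dilate}
P_J(n-hw^-)=(1+2h\sigma_+)P_Jn-hP_Jw .
\end{equation}
Dividing by $1+2h\sigma_+\ge1$ gives the first claim. The image of $dn$ under $P_J$ has the density
\[
|\Sp^{(\ell-k)d-1}|\,(1-|\xi|^2)^{((\ell-k)d-2)/2}\le C
\]
on the unit ball of $H_J$. The points of this ball within distance $\delta$ of a line have volume at most $C\delta^{kd-1}$. Now apply \eqref{ratio}.
\end{proof}

\section{Good configurations and stability}\label{sec:good}

Let $\G(t)$ be the set of $Z=(X,V)$ such that no group is in contact in $X-hV$ for $0<h\le t$, and such that $X-tV$ is $\epsilon$-separated. If $Z\in\G(t)$, its backward trajectory $Z(\tau)=(X-(t-\tau)V,V)$ is free, and $Z(\tau)\in\G(\tau)$ for $0\le\tau\le t$.

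For an adjunction at time $\tau$ we consider three events.
\begin{itemize}
\item[$A_1$:] Under the backward free flow of $Z'$, a new member comes within distance $\epsilon$ of a particle outside the family.
\item[$A_2$:] $\tau|w_b^--w_{b'}^-|\le2\epsilon$ for some members $b\ne b'$.
\item[$A_3$:] The adjunction belongs to $A_J$ for some proper subgroup $J$ of the family.
\end{itemize}
The adjunction is \emph{regular} if none of them occurs.

\begin{lemma}\label{stab}
If $Z\in\G(\tau)$ and the adjunction is regular, then $Z'\in\G(\tau)$.
\end{lemma}

\begin{proof}
Follow $Z'$ backwards by the free flow. A group without new members is never in contact, because $Z\in\G(\tau)$. A group containing a new member and a particle outside the family is never in contact, because $A_1$ fails. Proper subgroups of the family are excluded because $A_3$ fails. The whole family leaves contact at once, since $\langle n,w^-\rangle\le0$ and its velocities are not all equal.

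At time $0$, two members are at distance at least $\tau|w_b^--w_{b'}^-|-\epsilon>\epsilon$. All other pairs are separated because $A_1$ fails or because $Z\in\G(\tau)$.
\end{proof}

Let $\A=|\K^E|$. We write $\A[A]$ and $\K^E[A]$ for these operators with the integration restricted to an event $A$. The singular weight mentioned in the introduction is
\[
\Lambda(Z)=\sum_{1\le i<j\le s}|v_i-v_j|^{-\gamma}.
\]

\begin{proposition}\label{bad}
The following estimates hold:
\begin{align}
\A[A_3]\,W&\le C\varrho_NW,\label{b3}\\
\A[A_1\cup A_2]\,W&\le C\epsilon^\gamma E^2(1+\Lambda)W,\label{b12}\\
\sum_{k\ge0}\A^k(E^2\Lambda W)&\le CE^4(1+\Lambda)W.\label{bL}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{onestep} and Lemma \ref{sub},
\begin{equation}\label{b3t}
\int_{A_3}|\sigma|W(\tau,Z')\,d\mu\le C\Big(\sum_{2\le\ell\le M}\frac{(Cz)^\ell}{\ell!}\kappa_\ell\Big)\theta(\tau)\,(EW)(\tau,Z).
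\end{equation}
For finite $M$ the sum is at most $C\kappa_M$. For $M=\infty$, let $L=\log N$ and split the sum at $\ell=\sqrt{L/\log L}$. Since $\kappa_\ell\le e^{-L/(\ell d)}$, the first part is at most $C\exp(-\frac1d\sqrt{L\log L})$. By Stirling's formula, the second part is at most $\exp(-(\frac12-o(1))\sqrt{L\log L})$. So the sum is at most $C\varrho_N$ in all cases, and Lemma \ref{weights}(i) gives \eqref{b3}.

Suppose that $A_1$ occurs for the new member $b$ and the particle $j$. Then $|y-hu|\le2\epsilon$ for some $h$, where $y=x_i-x_j$ and $u=w_b^--v_j$. We apply \eqref{cone}, noting that $\nu$ does not depend on $(n,w')$ and that $|u|^\gamma\le CE(Z')$. On $A_2$ we use $1\le(2\epsilon/\tau)^\gamma|w_b^--w_{b'}^-|^{-\gamma}$. By \eqref{onestep} and Lemma \ref{vel},
\[
\int_{A_1\cup A_2}|\sigma|W(\tau,Z')\,d\mu\le C\epsilon^\gamma\tilde\theta(\tau)\Big(\tau^{-\gamma}+\sum_{i<j}|x_i-x_j|^{-\gamma}\Big)(E^2W)(\tau,Z).
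\]
Integrating along the free flow with \eqref{time} gives \eqref{b12}.

Finally, $\Lambda(Z')$ is bounded by $\Lambda(Z)$ plus at most $(\ell+1)(s+\ell)$ terms of the kinds estimated in Lemma \ref{vel}. The weight $\Lambda$ is constant along the free flow, and $s\le E$. Thus \eqref{contr} and \eqref{onestep} give
\[
\A(E^2\Lambda W)\le\tfrac12E^2\Lambda W+C_1E^4W .
\]
By \eqref{contr}, the function $\Psi=2E^2\Lambda W+4C_1E^4W$ then satisfies $E^2\Lambda W+\A\Psi\le\Psi$. Iterating this inequality proves \eqref{bL}.
\end{proof}

\section{Convergence proof}\label{sec:conv}

\subsection{From the BBGKY to the Enskog hierarchy}
Put $D_N=F_N-F_N^E$ and $B_N=\K^E[A_3]D_N$. Let $\K^{\reg}$ be $\K^E$ restricted to regular adjunctions.

\begin{proposition}\label{point}
We have $|B_N|\le C\varrho_NW$. On $\G(t)$,
\begin{equation}\label{expand}
\Big|D_N-\sum_{k\ge0}(\K^{\reg})^kB_N\Big|\le C\big(\eta_N+\epsilon^\gamma E^4(1+\Lambda)\big)W ,
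\end{equation}
and therefore $|D_N|\le C\big(\varrho_N+\eta_N+\epsilon^\gamma E^4(1+\Lambda)\big)W$.
\end{proposition}

\begin{proof}
Since $|D_N|\le4W$, the bound on $B_N$ follows from \eqref{b3}. On $\G(t)$ the interacting and free backward flows agree. Subtracting the first two equations in \eqref{mild}, we get there
\[
D_N=\mathcal E_N+B_N+\K^{\reg}D_N .
\]
The error $\mathcal E_N$ has three parts.
\begin{itemize}
\item The first is $\mathcal S^t(F_{N,0}-F_0)$, which is at most $\eta_NW$.
\item The second comes from the factor $\pi_{s,\ell}-1$. Since $|\pi_{s,\ell}-1|\le\ell(s+\ell)/N\le\epsilon E(Z')^2$, it is at most $\epsilon E^2W$ by \eqref{contr}.
\item The third is $\K^E[(A_1\cup A_2)\setminus A_3]D_N$, which is estimated by \eqref{b12}.
\end{itemize}
Thus $|\mathcal E_N|\le\eta_NW+C\epsilon^\gamma E^2(1+\Lambda)W$. By Lemma \ref{stab}, the term $\K^{\reg}D_N$ involves only values of $D_N$ at good configurations, so the identity can be iterated. The remainder after $k$ steps is at most $2^{2-k}W$. Now \eqref{expand} follows from \eqref{contr} and \eqref{bL}.
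\end{proof}

\subsection{From the Enskog to the Boltzmann hierarchy}

\begin{lemma}\label{ens}
We have $|F_N^E-F|\le2\varpi_NW$.
\end{lemma}

\begin{proof}
Let $U_k=(\K^\infty)^k\mathcal S^tF_0$. Translating a parent translates its whole family in $Z^0$ by the same vector. By induction and \eqref{contr},
\[
|U_k(t,X+Y,V)-U_k(t,X,V)|\le2^{-k}\varpi_NW(t,X,V)\qquad\text{if }\max_i|y_i|\le\epsilon .
\]
Hence $|F(t,Z')-F(t,Z^0)|\le2\varpi_NW(t,Z^0)$, and so $|(\K^E-\K^\infty)F|\le\varpi_NW$. We conclude by iterating
\[
F_N^E-F=\K^E(F_N^E-F)+(\K^E-\K^\infty)F.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have $W\le(ez)^se^{-\alpha|X-tV|^2-\beta|V|^2/2}$, and $E^4(1+\Lambda)$ is integrable against $e^{-\beta|V|^2/2}dV$. Thus Proposition \ref{point} and Lemma \ref{ens} bound the contribution of $\G(t)$ in both norms.

Outside $\G(t)$ we use $|F_N-F|\le4W$. There some pair $i,j$ comes within distance $\epsilon$ under the free flow. Apply \eqref{cone} with $y=x_i-x_j$ and $u=v_i-v_j$, and integrate in $V$. The contribution to \eqref{rate} is at most $C(\epsilon/\vartheta)^\gamma$.

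If $\alpha>0$, use the variables $(\bar X,V)=(X-tV,V)$, and apply \eqref{cone} with $y=\bar x_i-\bar x_j$. Since $|y|^{-\gamma}$ is integrable against $e^{-\alpha|\bar X|^2}d\bar X$, the contribution to the $L^1$ norm is at most $C\epsilon^\gamma$, uniformly in $t$.\qed

\subsection{Proof of Corollary \ref{chaos}}
By Lemma \ref{cond}, assumption \eqref{small} holds and $\eta_N\le C\epsilon$. Under the hypothesis of part (2),
\[
\varpi_N\le\sup_s\big[(\tfrac12+C\epsilon^{\gamma_0})^s-2^{-s}\big]\le C\epsilon^{\gamma_0},
\]
which gives the stated rate.

Let $g_k^N$ be the one-particle component of $(\K^E)^k\mathcal S^tF_0$. Induction on $k$, with the Leibniz rule along the free flow, shows that the $s$-particle component is
\[
\sum_{k_1+\dots+k_s=k}g^N_{k_1}\otimes\dots\otimes g^N_{k_s}.
\]
Hence $F_N^E=((g^N)^{\otimes s})$, where $g^N=\sum_kg_k^N$ and $|g_k^N|\le2^{-k}W$. In the same way $F=(f^{\otimes s})$ with $f=\sum_kg_k$, and the first equation of the hierarchy is the mild form of \eqref{boltz}. The proof of Theorem \ref{main} bounds $F_N-F_N^E$ without the term $\varpi_N$. So part (1) follows once we show that $g_k^N\to g_k$ in the stated senses, for each $k$.

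We argue by induction, the case $k=0$ being trivial. The source term in the transport equation for $g_k^N$ is a finite sum of integrals
\[
\int\sigma\prod_{b=0}^\ell g^N_{k_b}\big(\tau,x+r_\ell(n_b-n_0),w_b^-\big)\,j_\ell(|n_0|)\,dn\,dw',\qquad k_b<k,
\]
for each $\ell$, with coefficient $1/\ell!$. Fix $n$. Then $w^-$ is either $w$ or its image under a fixed orthogonal map, and translations are continuous in $L^1_{\mathrm{loc}}$. Hence each factor converges to $g_{k_b}(\tau,x,w_b^-)$ locally in measure in $(\tau,x,w)$. The product is at most $(ez)^{\ell+1}e^{-\beta|w|^2/2}$, so the source terms converge in $L^1_{\mathrm{loc}}([0,T)\times\R^{2d})$. If $\alpha>0$, they are dominated by $C\theta EW$, which is integrable on $[0,T)\times\R^{2d}$, so they converge in $L^1$. Integrating along the free flow completes the induction.\qed

\section{The corrector and optimality of the rate}\label{sec:opt}

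In this section $M$ is finite, except in the last paragraph, and constants may depend on it. We use the notation of Section \ref{sec:R}.

We first record a change of variables. In polar coordinates on $H_J$, Lebesgue measure carries the factor $|P_Jw|^{d'-1}$. For fixed $(\e,a,\zeta)$ and $\sigma>0$, the map $w\mapsto w^-$ is a reflection of $\R\e\oplus L_k$, and $|P_Jw|=q+2\sigma a$. Therefore
\begin{equation}\label{change}
w\mapsto w^-\ \text{ maps }\ \{\sigma>0,\ q>0\}\ \text{ onto }\ \{\sigma<0\},\qquad\text{with }\ \chi\,dw=dw^-.
\end{equation}
This holds on $(\R^d)^{M+1}$, and also on the space $H$ of relative velocities.

\subsection{The limit of the subcollision term}
We say that $U_N\to U$ \emph{on good sequences} if $U_N(t,X_N,V)\to U(t,X,V)$ whenever $0<t<T$, the entries of $V$ are distinct, $X_N\to X$, and $(X_N,V)\in\G(t)$ for all large $N$.

\begin{lemma}\label{source}
Under the hypotheses of Theorem \ref{corrector}, $\kappa_M^{-1}B_N\to\int_0^t\mathcal S^{t-\tau}\mathcal RF(\tau)\,d\tau$ on good sequences.
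\end{lemma}

\begin{proof}
Fix a good sequence. By \eqref{b3t} and dominated convergence, we may fix $\tau\in(0,t)$ at which the limiting positions, again called $x_1,\dots,x_s$, are distinct. Let $\mathcal N$ be the number of sets $A_J$ containing a given adjunction, so that $\ind_{A_3}=\sum_J\ind_{A_J}/\mathcal N$. By Lemma \ref{sub}, the terms with $\ell<M$ or $|J|<M$ contribute $o(\kappa_M)$. It remains to treat $\ell=M$ and $J=J_k$. Here $\delta=r_{M-1}/r_M\to0$, and $\delta^{d'-1}=c_M\kappa_M$ by \eqref{ratio}.

\smallskip
\emph{Step 1: rescaling.} Fix $w$ with $P_Jw\ne0$. By Lemma \ref{sub}, every point of $\Sp_M$ in $A_J$ has the form
\[
n^\delta=a\e+\delta\hat p+\sqrt{1-a^2-\delta^2|\hat p|^2}\,\zeta,
\]
where $|a|\le1$, $\hat p\in H_J\cap\e^\perp$, $|\hat p|\le1$, and $\zeta$ is a unit vector of $L_k$. In these variables the surface measure is
\[
c_M\kappa_M\,(1-a^2-\delta^2|\hat p|^2)^{(d-2)/2}\,da\,d\hat p\,d\zeta .
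\]
After division by $\kappa_M$, the integrand is dominated by a Gaussian in $w'$. So it is enough to find its limit for almost every $(w',a,\hat p,\zeta)$.

Let $n$, $\sigma$, $q$ be the limits of $n^\delta$, of $\sigma^\delta=\langle n^\delta,w\rangle$, and of $q^\delta=|P_Jw|-2\sigma^\delta_+a$. Measure lengths and backward time in units of $r_M$. By \eqref{dilate}, the free motion in $H_J$ is
\[
h\longmapsto(a-hq^\delta)\,\e+\delta(1+2h\sigma^\delta_+)\,\hat p .
\]
If $a<0$, then $q>0$ and this path stays away from the origin. The same is true if $a>0>q$. If $a,q>0$, the first term vanishes at $h=a/q^\delta$, and the second is then $\delta(p+o(1))$, where
\[
p=\frac{|P_Jw|}q\,\hat p,\qquad d\hat p=\chi\,dp .
\]
Thus, outside a null set, the adjunction lies in $A_J$ for all large $N$ if $a>0$, $q>0$ and $|p|<1$, and for no large $N$ otherwise. In the first case $J$ comes into contact at a time $h_N\to a/q$, with normal tending to $m$. The reflected velocities tend to $w^\dagger$. We restrict to this region from now on.

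\smallskip
\emph{Step 2: nothing else happens.} We claim that the following holds for almost all parameters and all large $N$. First, $\mathcal N=1$. Second, the collision of $J$ is the first one on the backward trajectory of $Z'$. Third, it produces a configuration $Z''\in\G(\tau-r_Mh_N)$ whose limiting velocities are distinct. By \eqref{change}, a condition on relative velocities in the family can be checked for almost every $w^-$ instead of almost every $w'$.

(a) Let $b\ne b'$ belong to $J$. For almost every $(\e,p)$, the vectors $\e_b-\e_{b'}$ and $m_b-m_{b'}$ are linearly independent, since $d\ge2$. In units of $r_{M-1}$, the relative position of $b$ and $b'$ moves on a line, both without and after the reflection. These two lines converge to the lines through $m_b-m_{b'}$ with directions
\[
\e_b-\e_{b'}\qquad\text{and}\qquad\e_b-\e_{b'}-2\langle m,\e\rangle(m_b-m_{b'}).
\]
Both miss the origin. So $w_b^\dagger\ne w_{b'}^\dagger$, and the two particles stay at distance at least $cr_{M-1}$. Hence no proper subgroup of $J$ comes into contact.

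(b) Let $b\in J$. Work in units of $r_M$, in the frame of the center of mass of $J$. The limiting path $y_b(h)$ of $b$, with or without reflection, is piecewise linear and depends only on $(a,q,\e,p)$. The limiting path of $k$ is $y_k-hu$, where $y_k$ depends only on $(a,\zeta)$, and $u\in\R^d$ is a further free variable. Almost surely $y_k\ne y_b(0)$. The two paths can then meet only if $u$ lies on the curve $\{(y_k-y_b(h))/h:h>0\}$, which is a null set. Almost surely their final velocities also differ. So $k$ and $b$ stay at distance at least $cr_M\gg\epsilon_M$, and no proper subgroup containing $k$ comes into contact. Together with (a), this gives $\mathcal N=1$.

(c) The whole family does not return to contact. Indeed, the squared norm of its relative position in $H$ has positive derivative at backward time $0$. It is convex in free flight, and its derivative jumps upwards at the reflection.

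(d) Let $b\in J$, or let $b=k$ be new. We check that $w_b^\dagger\ne w_0$ almost everywhere.
\begin{itemize}
\item If $b\in J$, then $w_b^\dagger=w_b^--2q\langle m,\e\rangle m_b$ is a nonconstant analytic function of $p$.
\item If $b=k=0$, then $w_0^\dagger-w_0=-2\sigma n_0\ne0$.
\item If $b=k\ne0$, the component of $w_k^\dagger$ orthogonal to $n_k$ is that of the free variable $w_k$.
\end{itemize}
Now apply one rotation of $\R^d$ to all the vectors $w_{b'}-w_0$, $n_{b'}$ and $p_{b'}$. This preserves the measure and rotates $w_b^\dagger-w_0$. A line meets a sphere in at most two points. Hence, almost everywhere, $w_b^\dagger\notin v_j+\R(x_i-x_j)$ for every particle $j$ outside the family. Then $w_b^\dagger\neq v_j$, and $b$ stays at a fixed positive distance from $j$.

The only member not covered by (d) is the parent, when $k=0$ and $\sigma<0$. It then keeps its original trajectory, and the goodness of the given sequence applies to it and to the particles outside the family. Finally, the members are $\epsilon$-separated at time $0$, because $\tau>0$ and their limiting velocities are distinct. The claim follows.

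\smallskip
\emph{Step 3: passage to the limit.} Duhamel's formula over the time $r_Mh_N$, together with \eqref{cont}, gives
\[
F_N(\tau,Z')=F_N(\tau-r_Mh_N,Z'')+O(\epsilon).
\]
By Step 2, Proposition \ref{point}, Lemma \ref{ens} and the continuity of $F$, this tends to $F(\tau,Z^\dagger)$. Also $F_N^E(\tau,Z')\to F(\tau,Z^0)$. Thus $D_N(\tau,Z')\to F(\tau,Z^\dagger)-F(\tau,Z^0)$, and we obtain \eqref{R}.
\end{proof}

\subsection{Proof of Theorem \ref{corrector}}
Suppose that $|U_N|\le CW$ and $U_N\to U$ on good sequences. We claim that $\K^{\reg}U_N\to\K^\infty U$ on good sequences. Fix such a sequence, and a time $\tau\in(0,t)$ at which the limiting positions are distinct. Almost every adjunction has the following properties, the first two by Lemma \ref{vel}:
\begin{itemize}
\item $w_b^-\notin v_j+\R(x_i-x_j)$ for every new member $b$ and every $j\ne i$;
\item the velocities $w_b^-$ are distinct;
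\item $P_Jn\notin\R P_Jw$ for every proper subgroup $J$.
\end{itemize}
Such an adjunction is regular for large $N$, where we use Lemma \ref{sub} to exclude $A_3$. By Lemma \ref{stab}, the configurations $Z'$ then form a good sequence with limit $Z^0$. The claim follows by dominated convergence.

Apply the claim repeatedly, starting from Lemma \ref{source}. Since $|(\K^{\reg})^kB_N|\le C2^{-k}\kappa_MW$, we find that $\kappa_M^{-1}\sum_k(\K^{\reg})^kB_N\to\mathfrak h$ on good sequences. By \eqref{expand} and Lemma \ref{ens}, the same holds for $\kappa_M^{-1}(F_N-F)$. Almost every $Z$, and every $Z$ when $s=1$, defines a constant good sequence.\qed

\subsection{The subcollision operator does not vanish}
For $\psi\in C_c(\R^d)$, let $R(\psi)$ be the one-particle component of $\mathcal R$ applied to $(\psi^{\otimes s})$.

\begin{lemma}\label{nonzero}
There are a probability density $\psi\in C_c^\infty(\R^d)$ and $\phi\in C_c(\R^d)$ with $\int\phi\,R(\psi)\,dv\ne0$.
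\end{lemma}

\begin{proof}
Fix a unit vector $u\in\R^d$, and take $\phi\in C_c(\R^d)$ with
\[
\phi(v)=\Big(v\cdot u-\frac2{M+1}\Big)_+\qquad\text{for }|v|\le2 .
\]
For $w\in(\R^d)^{M+1}$ with $P_{J_k}w\ne0$, define
\begin{align*}
\Phi_k^b(w)&=\int_{\Sigma_k(\e)}\sigma_-\,\big[\phi(w_b-2\sigma n_b)-\phi(w_b)\big]\,j_M(|n_b|)\,dn,\\
\mathcal L_kU(w)&=\frac12\int_{m\in H_{J_k},\,|m|=1}|\langle m,\e\rangle|\,\big[U(R_mw)-U(w)\big]\,dm ,
\end{align*}
where $R_mw=w-2\langle m,w\rangle m$. The operator $\mathcal L_k$ is symmetric with respect to $dw$, because $R_m$ preserves $dw$ and $|\langle m,\e\rangle|$. In \eqref{R} we have $dp=\langle m,\e\rangle\,dm$. Applying \eqref{change} in the region $\sigma>0$, we get
\[
\int\phi\,R(\psi)\,dv=\frac{c_M}{M!}\sum_{k=0}^M\int\Phi_k^0\ \mathcal L_k\psi^{\otimes(M+1)}\,dw .
\]
We move $\mathcal L_k$ to the other factor and average over the label of the parent. This gives
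\begin{equation}\label{weak}
\int\phi\,R(\psi)\,dv=\frac{c_M}{(M+1)!}\int\psi^{\otimes(M+1)}\,\Phi\,dw,\qquad\Phi=\sum_{k=0}^M\mathcal L_k\Phi_k,\qquad\Phi_k=\sum_{b=0}^M\Phi_k^b .
\end{equation}
The function $\Phi$ is symmetric and locally bounded. Each $\mathcal L_k\Phi_k$ is continuous where $P_{J_k}w\ne0$.

Suppose that \eqref{weak} vanishes for all nonnegative $\psi\in C_c^\infty$. By polarization, $\Phi=0$ at every $w$ such that $P_{J_k}w\ne0$ for all $k$. Let $w^\circ=(0,\dots,0,u)$, and let $\e$ be a unit vector of $H_{J_M}$. We evaluate $\Phi$ at $w^\circ+\tau\e$ and let $\tau\downarrow0$.

For $k\ne M$ we have $P_{J_k}w^\circ\ne0$, because $M\ge2$. So these terms have limits independent of $\e$. On the other hand $P_{J_M}w^\circ=0$, and $\Phi_M(w^\circ+\tau\e)$ converges uniformly to a continuous function $g(\e)$. It follows that
\[
\int|\langle m,\e\rangle|\,\big[g(R_m\e)-g(\e)\big]\,dm
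\]
does not depend on $\e$. It is nonpositive at a maximum of $g$ and nonnegative at a minimum, so it is zero. The points $R_m\e$ cover the unit sphere of $H_{J_M}$. Evaluating at a maximum therefore shows that $g$ is constant.

We now show that $g$ is not constant. The unit vectors of $L_M$ are
\[
\zeta=\frac{(-\omega,\dots,-\omega,M\omega)}{\sqrt{M(M+1)}},\qquad\omega\in\R^d,\quad|\omega|=1 .
\]
At $w^\circ$ we have $\sigma=\sqrt{1-a^2}\sqrt{M/(M+1)}\ \omega\cdot u$. Neither $\sigma$ nor $n_M$ depends on $\e$, so the term $b=M$ of $g$ is constant. For $b<M$ we have $\phi(w^\circ_b)=0$. When $\sigma<0$, the outgoing velocity $-2\sigma n_b$ has length at most $2$ and satisfies
\[
-2\sigma n_b\cdot u=2\sigma_-\,a\,(\e_b\cdot u)+\frac2{M+1}(1-a^2)(\omega\cdot u)^2 .
\]
Since $d\ge2$, we can choose $\e$ with every $\e_b$ orthogonal to $u$. Then all the terms with $b<M$ vanish. We can also choose $\e$ with $\e_0\cdot u>0$. Then these terms are nonnegative, and the term $b=0$ is positive, as one sees by taking $a$ small and $\omega$ close to $-u$. This is a contradiction. So \eqref{weak} is nonzero for some $\psi\ge0$, which we normalize.
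\end{proof}

\subsection{Proof of Theorem \ref{optimal}}
Take $\psi$ and $\phi$ from Lemma \ref{nonzero}. Let $\alpha=0$ and $\beta=1$, and choose $z$ large and $T$ small so that Corollary \ref{chaos} applies to $f_0=\rho\psi$ with $\gamma_0=1$. Its proof gives $\eta_N+\varpi_N=O(\epsilon)=o(\kappa_M)$. Every one-particle configuration is good. So Proposition \ref{point} and Lemma \ref{ens} give $|f_N^{(1)}-f|\le C\kappa_ME^4W$. By Theorem \ref{corrector} and dominated convergence, the limit in part (1) equals $\iint\rho\,\phi\,\mathfrak h^{(1)}(t)\,dx\,dv$.

From \eqref{h} and \eqref{cont} we get $|\mathfrak h|\le CtEW$, and then $|\K^\infty\mathfrak h|\le Ct^2E^2W$. Since $F$ is continuous,
\[
\iint\rho\,\phi\,\mathfrak h^{(1)}(t)\,dx\,dv=t\int\rho^{M+2}\,dx\int\phi\,R(\psi)\,dv+o(t)\qquad\text{as }t\downarrow0 .
\]
This is nonzero for small $t>0$, which proves part (1).

For part (2), fix an integer $M'\ge2$, and let $f_0$ be the datum just constructed for $M'$. Take
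\[
f_0^{(M'+1)}=f_0^{\otimes(M'+1)},\qquad f_{N,0}^{(M'+1)}=\ind_{\mathcal D_{M'+1}}f_0^{\otimes(M'+1)},
\]
and let all other components vanish. Then $\eta_N=0$ and $\varpi_N=O(\epsilon)$ for large $N$. The solutions vanish for $s>M'+1$, so they are the same for $M=\infty$ as for $M=M'$. The argument above applies to them without change. It shows that, for small $t>0$, the supremum over $x$ of the left hand side of \eqref{rate} with $s=1$ is at least $cN^{-1/(M'd-1)}$ for large $N$. Since $\epsilon\le N^{-1/d}$ and $M'$ is arbitrary, part (2) follows.\qed

\appendix
\section{Conditioned initial data}

\begin{lemma}\label{cond}
Let $f_0$ be as in Corollary \ref{chaos}. For large $N$, and uniformly in $M$, the conditioned data satisfy $0\le F_{N,0}\le W(0,\cdot)$ and $\eta_N\le C\epsilon$.
\end{lemma}

\begin{proof}
The spatial density of $f_0$ is bounded. So $\ell$ independent particles are in contact with a given point with probability at most $C_1^\ell\epsilon_{\ell+1}^{\ell d}\le C_1^\ell N^{-\ell}\epsilon$. Put $b=\epsilon(e^{2C_1}-1)$, which is at most $1/4$ for large $N$. Let $\mathcal Z_k=\int_{\mathcal D_k}f_0^{\otimes k}$ and $\mathcal Z_0=1$.

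We claim that $\mathcal Z_{k+1}\ge(1-b)\mathcal Z_k$ for $k<N$. If this holds for smaller indices, then $\mathcal Z_{k-\ell}\le2^\ell\mathcal Z_k$. A union bound over the groups containing the last particle gives
\[
\mathcal Z_{k+1}\ge\mathcal Z_k-\sum_{\ell=1}^k\binom k\ell C_1^\ell N^{-\ell}\epsilon\,\mathcal Z_{k-\ell}\ge(1-b)\mathcal Z_k ,
\]
as claimed. Hence, for $s\le N$,
\[
f_{N,0}^{(s)}\le\frac{\mathcal Z_{N-s}}{\mathcal Z_N}f_0^{\otimes s}\le(1-b)^{-s}f_0^{\otimes s}.
\]
If the first $s$ positions are $\epsilon$-separated, a group in contact contains at most one of them. The same union bound then gives
\[
f_{N,0}^{(s)}\ge(1-sb)_+\frac{\mathcal Z_{N-s}}{\mathcal Z_N}f_0^{\otimes s}\ge(1-sb)f_0^{\otimes s}.
\]
Since $f_0^{\otimes s}\le2^{-s}W(0,\cdot)$, the first assertion follows, and
\[
\eta_N\le\sup_s2^{-s}\big((1-b)^{-s}-1\big)+2^{-N}\le C\epsilon .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

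\bibitem{AGPT} I. Ampatzoglou, I. M. Gamba, N. Pavlovi\'c, M. Taskovi\'c, \emph{Global well-posedness of a binary-ternary Boltzmann equation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022).

\bibitem{AP1} I. Ampatzoglou, N. Pavlovi\'c, \emph{Rigorous derivation of a ternary Boltzmann equation for a classical system of particles}, Comm. Math. Phys. 387 (2021); arXiv:1903.04279.

\bibitem{AP2} I. Ampatzoglou, N. Pavlovi\'c, \emph{Rigorous derivation of a binary-ternary Boltzmann equation for a non ideal gas of hard spheres}, Forum Math. Sigma (2025); arXiv:2007.00446.

\bibitem{APW} I. Ampatzoglou, N. Pavlovi\'c, W. Warner, \emph{Derivation of the higher order Boltzmann equation for hard spheres}, arXiv:2409.05669.

\bibitem{CPW} E. C\'ardenas, N. Pavlovi\'c, W. Warner, \emph{Derivation of a Boltzmann equation with higher-order collisions from a generalized Kac model}, arXiv:2211.02758.

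\bibitem{CU} S. T. Choh, G. E. Uhlenbeck, \emph{The kinetic theory of phenomena in dense gases}, University of Michigan, 1958.

\bibitem{DHM} Y. Deng, Z. Hani, X. Ma, \emph{Long time derivation of the Boltzmann equation from hard sphere dynamics}, arXiv:2408.07818.

\bibitem{DJW} Y. Deng, N. Jiang, Y. Wu, \emph{Long time derivation of the Boltzmann equation from dynamics of short-range potentials}, arXiv:2611.20208.

\bibitem{De} R. Denlinger, \emph{Virial estimates for hard spheres}, arXiv:1605.00607.

\bibitem{GST} I. Gallagher, L. Saint-Raymond, B. Texier, \emph{From Newton to Boltzmann: hard spheres and short-range potentials}, European Mathematical Society, 2013.

\bibitem{IP} R. Illner, M. Pulvirenti, \emph{Global validity of the Boltzmann equation for two- and three-dimensional rare gas in vacuum: erratum and improved result}, Comm. Math. Phys. 121 (1989), 143--146.

\bibitem{La} O. E. Lanford III, \emph{Time evolution of large classical systems}, Lecture Notes in Physics 38, Springer, 1975, 1--111.

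\bibitem{OA} OpenAI, \emph{The Boltzmann--Grad limit for stable radial potentials on regular kinetic intervals}, preprint, 2026, github.com/openai/math.

\bibitem{PS} M. Pulvirenti, S. Simonella, \emph{The Boltzmann--Grad limit of a hard sphere system: analysis of the correlation error}, Invent. Math. 207 (2017); arXiv:1405.4676.

\end{thebibliography}

\end{document}
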